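\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ca}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Sharp Discrete Monomial Carleson]{Sharp Norms and the $\ell\log\ell$ Endpoint for Discrete Maximally Modulated Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete Hilbert transform, maximally modulated by the monomials $\lambda m^d$ with $d\ge2$, is known to be bounded on $\ell^p$ for $1<p<\infty$. We show that its norm is comparable to $p^2/(p-1)$, as for the Hilbert transform itself, and that at $p=1$ it satisfies a sharp strong-type $\ell\log\ell$ inequality. The upper bounds hold for Calder\'on--Zygmund kernels on $\Z^D$ modulated by all polynomials of bounded degree without linear terms.
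\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bourgain's pointwise ergodic theorems \cite{B} led to a systematic study of discrete versions of the operators of Euclidean harmonic analysis. For the maximally modulated singular integrals of Stein and Wainger \cite{SW}, the model discrete operator is
\[
\Ca_d f(x):=\sup_{\lambda}\Big|\sum_{m\ne0}f(x-m)\frac{e(\lambda m^d)}{m}\Big|,\qquad e(t):=e^{2\pi it},\quad d\ge2.
\]
The main theorem of Krause \cite{K18} bounds $\Ca_d$ on $\ell^p(\Z)$ for $2-\frac1{d^2+1}<p<\infty$. The range $1<p<\infty$ was reached by Krause and Roos \cite{KR1,KR2} for even monomials, and by Krause \cite{K24} for all polynomials without linear terms. Very recently Fragkos and Krause \cite{FK} allowed linear terms as well. These theorems leave the dependence on $p$ unspecified and assert nothing at $p=1$. On the real line, Fragkos, Krause and Lacey \cite{FKL} proved a weak-type $L\log L$ bound for the quadratic operator and disproved the weak $(1,1)$ bound. By taking Riemann sums, $\Ca_2$ is not of weak type $(1,1)$ either.

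We show that at the level of strong-type estimates the supremum nevertheless costs only a constant.

\begin{theorem}\label{MAIN}
Let $d\ge2$. For all $1<p<\infty$,
\begin{equation}\label{e:norm}
\|\Ca_d\|_{\ell^p\to\ell^p}\approx_d\frac{p^2}{p-1}.
\end{equation}
For every finite $G\subset\Z$,
\begin{equation}\label{e:llogl}
\sum_{x\in G}\Ca_df(x)\lesssim_d|G|+\sum_x|f(x)|\log(2+|f(x)|),
\end{equation}
and $t\log(2+t)$ cannot be replaced by a function which is $o(t\log t)$ at infinity.
\end{theorem}

The upper bounds hold in the generality of \cite{K24}. Let $K\in C^1(\RR^D\setminus\{0\})$ satisfy
\[
|K(t)|\le|t|^{-D},\qquad|\nabla K(t)|\le|t|^{-D-1},\qquad\sup_{0<r<R}\Big|\int_{r<|t|<R}K\Big|\le1 .
\]
Let $\mathcal P$ be the space of polynomials $\sum_{2\le|\alpha|\le d}\lambda_\alpha t^\alpha$ with real coefficients, and put
\[
\Ca f(x):=\sup_{P\in\mathcal P,\ R\ge1}\Big|\sum_{m\in\Z^D,\ 0<|m|\le R}f(x-m)K(m)e(P(m))\Big|.
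\]

\begin{theorem}\label{GEN}
For all finite non-empty $F,G\subset\Z^D$,
\begin{equation}\label{e:rest}
\sum_{x\in G}\Ca\one_F(x)\lesssim_{d,D}\min\{|F|,|G|\}\Big(1+\Big|\log\frac{|F|}{|G|}\Big|\Big).
\end{equation}
Consequently $\Ca$ obeys the upper bound in \eqref{e:norm}, the estimate \eqref{e:llogl}, and
\begin{equation}\label{e:weak}
|\{\Ca f>\alpha\}|\lesssim_{d,D}\sum_x\frac{|f(x)|}{\alpha}\log\Big(2+\frac{|f(x)|}\alpha\Big),\qquad\alpha>0.
\end{equation}
\end{theorem}

Along the way we obtain the strong-type endpoint for the Euclidean Stein--Wainger operator (Proposition \ref{p:euc}), which strengthens the $L\log L$ bound of \cite{FKL}.

Our argument needs the absence of linear terms, and we have not been able to extend Theorem \ref{GEN} to the operator of \cite{FK}. Such an extension would contain the almost everywhere convergence of Fourier series in $L\log L$, recently announced in \cite{O}. We also do not claim that the logarithm is optimal in the weak-type bound \eqref{e:weak}.

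\medskip
The paper is organized as follows:

\S\ref{s:over} outlines the argument, and \S\ref{s:pre} collects notation and tools;

\S\ref{s:euc} proves the Euclidean estimate;

\S\ref{s:height} removes the modulations far from rationals with small denominator;

\S\ref{s:large} treats the large scales by a moment computation;

\S\ref{s:comp} proves the compression result needed for the remaining scales;

\S\ref{s:end} assembles these estimates.

\section{Proof Overview}\label{s:over}

The difficult case of \eqref{e:rest} is $|G|\gg|F|$. With $L\approx\log(|G|/|F|)$ we need the bound $L|F|$. After \S\ref{s:height}, the polynomial selected at $x$ is a slowly varying one plus a rational one with denominator at most $2^L$. If all these denominators divided a single $Q\le2^{O(L)}$, we could split $F$ into residue classes modulo $Q$ and apply the Euclidean estimate to each. Splitting $F$ into $2^{O(L)}$ pieces changes the bound by only a constant factor.

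In general the common denominator is far too large, and we distinguish three ranges of scales $2^k$. The scales $k\lesssim L$ are estimated trivially on $\ell^1$. For $k\gtrsim L\log^4L$ we expand the $L$th power of the adjoint, in the spirit of Ionescu and Wainger \cite{IW}, and show that the rational oscillation decouples from the spatial variable.

In the remaining \emph{critical} range the trivial estimate loses $\log^4L$. Here we use the fact that a phase selected at $x$ has a critical point at $x$, so that a given rational phase is available to few points. This lets us replace the selected phases by a sparse random family. We then show that the Fourier coefficients of $\one_F$ on this family are reproduced, up to a factor $\log^{-4}L$, by a partition of $F$ into $2^{O(L)}$ pieces.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
Logarithms are to base $2$. Implicit constants, and the constants $c,C>0$, depend only on $d,D$ and may vary from line to line. We write $\EE_X$ for the average over $X$, $\|t\|_\TT$ for the distance to $\Z$, and $M_{HL}$ for the uncentered maximal function over cubes. Functions on $\Z^D$ may be assumed finitely supported. The \emph{$N$-grid} consists of the cubes $Nn+[0,N)^D$, $n\in\Z^D$. Until \S\ref{ss:cons} the letter $p$ denotes a prime.

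Fix a smooth radial $\chi$ with $\one_{|t|\le1}\le\chi\le\one_{|t|<2}$. For $S\in\mathcal P$ set
\[
\psi_k(t):=K(t)\big(\chi(2^{-k}t)-\chi(2^{1-k}t)\big),\quad\psi_k^S:=\psi_k\,e(S),\quad\|S\|_k:=\max_\alpha|S_\alpha|2^{k|\alpha|}.
\]
Then $\|S\|_{k+1}\ge4\|S\|_k$, the function $\psi_k^S$ is supported in $|t|\le2^{k+1}$, and
\[
|\psi_k^S|\lesssim2^{-kD},\qquad|\nabla\psi_k^S|\lesssim(1+\|S\|_k)2^{-k(D+1)}.
\]
The operator $H_*f:=\sup_{k_1\le k_2}|\sum_{k=k_1}^{k_2}\psi_k*f|$ is of weak type $(1,1)$ and has $L^r$ norm $O(r)$ for $r\ge2$, see \cite[Ch.~5]{G}. Comparison with step functions gives the same bounds on $\Z^D$.

Let $\K_L(a,b)$ be the set of kernels
\[
\kappa=\sum_{k=k_1}^{k_2}\psi_k^S,\qquad a\le k_1\le k_2\le b,\quad k_2<\infty,\quad S\in\mathcal P,\quad\|S\|_{k_2}\le2^L .
\]
If $1\le N\le2^{a-L}$ and $|h|\lesssim N$, every such kernel satisfies
\begin{equation}\label{e:smooth}
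|\kappa(t+h)-\kappa(t)|\lesssim\varrho(t):=\frac{2^LN}{(2^a+|t|)^{D+1}},\qquad\|\varrho\|_{\ell^1}\lesssim2^{L-a}N\le1 .
\end{equation}

\subsection{Rational Phases}
A \emph{phase} is a polynomial $\gamma(y)=\sum_{1\le|\alpha|\le d}\gamma_\alpha y^\alpha$ with coefficients in $\RR/\Z$. Let $\Gamma$ be the additive group of phases with rational coefficients. For $\gamma\in\Gamma$ let $\langle\gamma\rangle$ be the cyclic group it generates and $q(\gamma)$ its order, that is, its least common denominator. Integer translations of $y$, with the constant term dropped, are automorphisms of $\Gamma$.

We give each prime power $p^v$, $v\ge1$, the \emph{weight} $\log p$, so the prime powers dividing $q$ have total weight $\log q$. Given $\gamma_1,\dots,\gamma_n\in\Gamma$, a prime power is \emph{isolated at $i$} if it divides $q(\gamma_i)$ and no $q(\gamma_j)$ with $j\ne i$.

\begin{lemma}\label{l:iso}
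Let $\sigma=\sum_j\gamma_j$, and suppose that $a\ge1$ distinct powers of $p$ are isolated. Then they are isolated at the same $i$, the numbers $q(\sigma)$ and $q(\gamma_i)$ contain the same power of $p$, and $\langle\sigma\rangle$ and $\langle\gamma_i\rangle$ have the same subgroup of order $p^a$.
\end{lemma}
\begin{proof}
Pass to $p$-primary components. Let $p^v$ be the least of these powers, isolated at $i$. Then $p^{v-1}\gamma_j=0$ for $j\ne i$, and $p^{v-1}\sigma=p^{v-1}\gamma_i$ has order at least $p^a$.
\end{proof}

Since $q$ has at most $\log q$ prime factors, for fixed $0<\sigma<1$ we have
\begin{equation}\label{e:rankin}
\sum_{n\mid q}n^{-\sigma}\le\prod_{p\mid q}(1-p^{-\sigma})^{-1}\le\exp\big(C_\sigma(\log q)^{1-\sigma}\big).
\end{equation}

\subsection{Exponential Sums}
We use Weyl's inequality in the following form, see \cite[\S3]{K24}.

\begin{theorem}\label{t:weyl}
Let $\gamma$ be a real polynomial of degree at most $d$ in $n\le D+1$ variables, let $N_i\ge1$ and $0<\delta\le1/2$, and let $I\subset\prod_i[-N_i,N_i]$ be a box in $\Z^n$. If $|\sum_Ie(\gamma)|\ge\delta\prod_iN_i$, then either $\min_iN_i\le\delta^{-C}$, or there is $1\le q\le\delta^{-C}$ with $\|q\gamma_\alpha\|_\TT\le\delta^{-C}\prod_iN_i^{-\alpha_i}$ for all $\alpha\ne0$.
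\end{theorem}

The \emph{height} of a phase, a variant of the coefficient norm of \cite{K24}, is
\[
h_N(\gamma):=\min_{q\ge1}\max\Big\{q,\ \max_\alpha N^{|\alpha|}\|q\gamma_\alpha\|_\TT\Big\}.
\]
It is non-decreasing in $N$ and at most $N^d$. It changes by a bounded factor under integer translations of size $O(N)$, and it tends to $q(\gamma)$ as $N\to\infty$ if $\gamma\in\Gamma$. By Theorem \ref{t:weyl}, for boxes $I$ within distance $O(N)$ of the origin,
\begin{equation}\label{e:weyl}
\Big|\sum_Ie(\gamma)\Big|\lesssim N^Dh_N(\gamma)^{-c}.
\end{equation}
In particular the average of $e(\gamma)$ over a full period is $O(q(\gamma)^{-c})$.

\begin{lemma}\label{l:crit}
Let $J\ni0$ be a cube of side $N$ and $0<\delta\le1/2$. If $\max_i\|\partial_i\gamma(x)\|_\TT\le(\delta N)^{-1}$ for at least $\delta|J|$ points $x\in J$, then $h_N(\gamma)\le\delta^{-C}$.
\end{lemma}
\begin{proof}
We argue as for the sublevel estimates of \cite{K24}. Since $h_N\le N^d$, we may assume that $N$ exceeds a large power of $1/\delta$. With $R=\lfloor\delta N/100\rfloor$,
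\[
\EE_{x\in J}\big|\EE_{1\le l\le R}\,e(l\,\partial_i\gamma(x))\big|^2\ge\delta/2 .
\]
Expand the square and apply Theorem \ref{t:weyl} to the polynomial $l\,\partial_i\gamma(x)$ in $(x,l)$. This gives $q_i\le\delta^{-C}$ with $\|q_i\alpha_i\gamma_\alpha\|_\TT\le\delta^{-C}N^{-|\alpha|}$ for all $\alpha$. Take $q=d!\prod_iq_i$.
\end{proof}

Call a family $(\gamma^x)_{x\in\Z^D}$ in $\Gamma$ \emph{$L$-admissible} if $q(\gamma^x)\le2^L$ and $\nabla\gamma^x(x)\equiv0\bmod1$ for all $x$.

\begin{cor}\label{c:spread}
There is $0<c_0<1$ with the following property. If $(\gamma^x)$ is $L$-admissible and $x$ is uniformly distributed on a cube of side at least $2^L$, then $\gamma=\gamma^x$ satisfies
\begin{equation}\label{e:spread}
\PP(Z\subset\langle\gamma\rangle)\le C|Z|^{-c_0}\quad\text{for every finite subgroup }Z\subset\Gamma .
\end{equation}
\end{cor}
\begin{proof}
We may assume that $Z=\langle\beta\rangle$ with $q(\beta)\le2^L$. If $\beta$ is a multiple of $\gamma^x$ then $\nabla\beta(x)\equiv0$. The set of such $x$ is $q(\beta)$-periodic, and it has density $O(q(\beta)^{-c})$ by Lemma \ref{l:crit} with $N\to\infty$.
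\end{proof}

The next lemma is the usual Hal\'asz--Montgomery large values argument.

\begin{lemma}\label{l:LV}
There is $u\ge2$ such that for every cube $I\subset\Z^D$ of side $N$ and every $|f|\le1$,
\[
\sum_{q(\gamma)\le\sqrt N}|\EE_If\,e(\gamma)|^u\lesssim\EE_I|f|.
\]
\end{lemma}
\begin{proof}
Translate so that $0\in I$. Let $\mathcal S$ be the set of $\gamma$ in the sum with $|\EE_Ife(\gamma)|\ge\delta$. By Cauchy--Schwarz,
\[
\delta^2|\mathcal S|^2\le\sum_{\gamma,\gamma'\in\mathcal S}|\EE_Ie(\gamma-\gamma')|.
\]
By \eqref{e:weyl}, for some $\gamma'$ at least $\delta^2|\mathcal S|/2$ elements $\gamma\in\mathcal S$ have $h_N(\gamma-\gamma')\lesssim\delta^{-C}$. Their coefficient vectors lie in $O(\delta^{-C})$ cubes of side $1/(2N)$. Distinct phases of order at most $\sqrt N$ differ by at least $1/N$ in some coefficient, so $|\mathcal S|\lesssim\delta^{-C}$. Now sum over dyadic $\delta\le\EE_I|f|$.
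\end{proof}

The constants $c_0$ and $u$ are fixed from now on.

\subsection{Random Sets}
Let $\omega$ be a random subset of a finite set, containing each element independently with probability $\rho$. Harris's inequality \cite{H} says that an increasing event and a decreasing event are negatively correlated. We also need the spread lemma of \cite{ALWZ,FKNP}, in the form given in \cite{MNSZ}.

\begin{theorem}\label{t:spread}
Let $k\ge2$, and let $X$ be a random subset with $|X|\le k$ and $\PP(Y\subset X)\le R^{-|Y|}$ for all $Y$. If $\rho\ge CR^{-1}\log k$, with $C$ absolute, then with probability at least $1/2$ the set $\omega$ contains some possible value of $X$.
\end{theorem}

\section{The Euclidean Estimate}\label{s:euc}

For functions on $\RR^D$ and $l\ge1$ put
\[
\Ca_\RR\phi:=\sup_{S\in\mathcal P,\ k_1\le k_2}\Big|\sum_{k=k_1}^{k_2}\psi_k^S*\phi\Big|,\qquad\mathcal A_l\phi:=\sup_{S,k:\ 2^{l-1}<\|S\|_k\le2^l}|\psi_k^S*\phi|.
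\]
Stein and Wainger \cite{SW} (see also \cite[\S2]{K24}) proved that $\Ca_\RR$ is bounded on $L^r$, $1<r<\infty$, and that for some $c_1>0$
\begin{equation}\label{e:SW}
\|\mathcal A_l\|_{L^2\to L^2}\lesssim2^{-c_1l}.
\end{equation}
Interpolation with $L^\infty$ gives exponential decay on $L^u$ as well.

\begin{proposition}\label{p:euc}
If $|\phi|\le1$ is integrable and $G\subset\RR^D$ has finite measure, then
\[
\int_G\Ca_\RR\phi\lesssim L\|\phi\|_1,\qquad L:=\log(2+|G|/\|\phi\|_1).
\]
\end{proposition}
\begin{proof}
The scales with $\|S\|_k\le2^{l_0}$, where $l_0$ is a large constant, contribute $O(H_*\phi+M_{HL}\phi)$. This function exceeds $t$ on a set of measure $O(\min\{t^{-1},t^{-2}\}\|\phi\|_1)$, so its integral over $G$ is $O(L\|\phi\|_1)$.

For the other scales, linearize by a measurable choice $S=S_x$. For each $x$ and $l>l_0$ there is at most one $k$ with $2^{l-1}<\|S_x\|_k\le2^l$. Define
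\[
\mu_k(y):=\max\Big\{2^{-L},\ \sup\{\EE_I|\phi|:\ I\ni y\text{ a cube of side}\ge2^k\}\Big\}.
\]
This quantity is non-increasing in $k$ and lies in $[2^{-L},1]$. Also $\mu_k(y)\lesssim\mu_k(x)$ when $|x-y|\lesssim2^k$.

Given $x$ and $l$, and hence $k$, let $\lambda$ be the power of two with $\lambda/2<\mu_k(x)\le\lambda$. There are $O(L)$ possible values of $\lambda$, and $x$ lies in
\[
G_\lambda:=\{x\in G:\max\{2^{-L},M_{HL}\phi(x)\}>\lambda/2\},\qquad|G_\lambda|\lesssim\|\phi\|_1/\lambda .
\]
Let $\phi=g_{\lambda,l}+\sum_Jb_J$ be the Calder\'on--Zygmund decomposition at height $2^{c_1l}\lambda$. As $\|g_{\lambda,l}\|_2^2\lesssim2^{c_1l}\lambda\|\phi\|_1$, \eqref{e:SW} and Cauchy--Schwarz give
\[
\sum_{\lambda,l}\int_{G_\lambda}\mathcal A_lg_{\lambda,l}\lesssim\sum_{\lambda,l}2^{-c_1l/2}\|\phi\|_1\lesssim L\|\phi\|_1 .
\]

Now consider the bad cubes $J$ that meet the ball $|y-x|\le2^{k+1}$. Since $\mu_k\lesssim\lambda$ on that ball and $l_0$ is large, they all have side less than $2^k$. Those of side at most $2^{k-2l}$ together contribute $O(2^{-l}M_{HL}\phi(x))$, by the cancellation of $b_J$, and this sums in $l$. On the others $\mu_{k-2l}>2^{c_1l}\lambda\ge2^{c_1l/2}\mu_k$, so they are contained in
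\[
E_k:=\{y:\ \mu_{k-2j}(y)>2^{c_1j/2}\mu_k(y)\text{ for some }j\ge1\}.
\]
They therefore contribute $O\big(2^{-kD}\int_{|y-x|\lesssim2^k}|\phi|\one_{E_k}\big)$. Summing in $k$ and integrating in $x$ gives $O(\int|\phi|\sum_k\one_{E_k})$.

Finally, fix $y$. Each $k$ with $y\in E_k$ is an endpoint of an interval $[k-2j,k]$ across which the monotone function $k'\mapsto\log\mu_{k'}(y)$ drops by more than $c_1j/2$. Its total drop is at most $L$. By the Vitali covering lemma, $\sum_k\one_{E_k}(y)\lesssim L$.
\end{proof}

On $\Z^D$ put $\mathcal D_Lf:=\sup_{\kappa\in\K_L(L,\infty)}|\kappa*f|$.

\begin{cor}\label{c:euc}
The following hold uniformly in $L\ge1$ and in finite sets $F,G\subset\Z^D$.
\begin{enumerate}
\item[(i)] If $|f|\le\one_F$, then $\sum_G\mathcal D_Lf\lesssim|F|\log(2+|G|/|F|)$.
\item[(ii)] If $|g|\le\one_G$ and $\kappa_x\in\K_L(L,\infty)$, then $B(y):=\sum_xg(x)\kappa_x(x-y)$ satisfies $\|B\|_{\ell^m}\lesssim m|G|^{1/m}$ for all $m\ge2$.
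\end{enumerate}
\end{cor}
\begin{proof}
Extend $f$ to a step function $\phi$ on unit cubes. By \eqref{e:smooth} with $N=1$, we have $\mathcal D_Lf(x)\lesssim\Ca_\RR\phi(x')+\varrho*|f|(x)$ for $x'\in x+[0,1)^D$. This proves (i) and shows that $\mathcal D_L$ is bounded on $\ell^2$. By duality $\|B\|_{\ell^2}^2\lesssim|G|$. Applying (i) to $F=\{|B|>t\}$ gives $t|F|\lesssim|F|\log(2+|G|/|F|)$, so $|F|\le2^{-ct}|G|$ for $t\ge C$. These two bounds imply (ii).
\end{proof}

\section{Large Heights are Safe: A $TT^*$ Argument}\label{s:height}

Suppose that $P\in\mathcal P$ has $h_{2^{k_2}}(P)\le2^s$. Then $P=R+S$ with $R,S\in\mathcal P$, where $R$ is rational, $q(R)\le2^s$ and $\|S\|_{k_2}\le2^s$. Hence
\begin{equation}\label{e:split}
\Big|\sum_{k=k_1}^{k_2}\psi_k^P*f(x)\Big|=\Big|\sum_{k=k_1}^{k_2}\psi_k^S*\big(fe(\gamma^x)\big)(x)\Big|,\qquad\gamma^x(y):=R(x-y)-R(x).
\end{equation}
Here $q(\gamma^x)=q(R)$, and $\nabla\gamma^x(x)=0$ because $R$ has no linear terms. So $(\gamma^x)$ is $s$-admissible however $P$ depends on $x$. Where no $P$ is selected we put $\gamma^x=0$.

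Let $\mathcal H_sf(x)$ be the supremum of the left side of \eqref{e:split} over all $P\in\mathcal P$ and $0\le k_1\le k_2$ such that $2^{s-1}<h_{2^k}(P)\le2^s$ for $k_1\le k\le k_2$. The next estimate is close to those of \cite{K24}. We include a proof because we need exponential decay at every scale.

\begin{proposition}\label{p:height}
For $s\ge4$ and $f=\one_F$, $\ \|\mathcal H_sf\|_{\ell^u}\lesssim2^{-cs}|F|^{1/u}$.
\end{proposition}
\begin{proof}
\emph{Scales $k<4s$.} It is enough to treat one scale $N=2^k$. Let $J$ be a cube of the $N$-grid, translated to contain the origin. For $x\in J$ let $h_N(P_x)>2^{s-1}$, and put
\[
\delta:=\EE_{x\in J}|\psi_k^{P_x}*f(x)|,\qquad\beta^x(y):=P_x(x-y)-P_x(x).
\]
By Cauchy--Schwarz in $y$,
\begin{align*}
\delta^2&\lesssim N^D\,\EE_{x,x'\in J}\Big|\sum_y\psi_k(x-y)\overline{\psi_k(x'-y)}\,e\big(\beta^x(y)-\beta^{x'}(y)\big)\Big|\\
&\lesssim\EE_{x,x'\in J}\,h_N(\beta^x-\beta^{x'})^{-c}.
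\end{align*}
In the second step we froze the Lipschitz amplitude on small boxes and used \eqref{e:weyl}. By pigeonholing, there are $x'$ and $q\lesssim\delta^{-C}$ such that $\gtrsim\delta^C|J|$ points $x$ satisfy $\|q(\beta^x_\alpha-\beta^{x'}_\alpha)\|_\TT\lesssim\delta^{-C}N^{-|\alpha|}$ for all $\alpha$. Since $\nabla\beta^x(x)=0$, at these points $\|q\,\partial_i\beta^{x'}(x)\|_\TT\lesssim\delta^{-C}/N$. Lemma \ref{l:crit} now gives
\[
2^s\lesssim h_N(\beta^{x'})\le q\,h_N(q\beta^{x'})\lesssim\delta^{-C}.
\]
Thus $\delta\lesssim2^{-cs}$. On $J$ we also have $|\psi_k^{P_x}*f|\lesssim|F\cap CJ|/|J|\lesssim1$, so $\sum_{x\in J}|\psi_k^{P_x}*f(x)|^u\lesssim2^{-cs}|F\cap CJ|$. Sum over $J$.

\emph{Scales $k\ge4s$.} Use \eqref{e:split} and put $N=4^s$. Let $f_\gamma$ be the step function on $\RR^D$ equal to $\EE_{I\cap\Z^D}fe(\gamma)$ on each cube $I$ of the $N$-grid. By Lemma \ref{l:LV},
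\[
\sum_{q(\gamma)\le2^s}\|f_\gamma\|_u^u\lesssim|F|.
\]
By \eqref{e:smooth} we may replace $fe(\gamma^x)$ by $f_{\gamma^x}$ and evaluate the convolution at any real point of the grid cube containing $x$. The error has $\ell^u$ norm $O(2^{-s}|F|^{1/u})$.

Since $2^{s-1}<h_{2^{k_1}}(P)\le q(R)\max\{1,\|S\|_{k_1}\}$, either $q(R)\ge2^{s/4}$ or $\|S\|_{k_1}>2^{s/2}$. In the first case, Corollary \ref{c:spread} shows that a given value of $\gamma^x$ occurs on an $O(2^{-cs})$ fraction of each grid cube. The $u$th power of the norm of the main term is therefore at most a constant times
\[
\sum_{q(\gamma)\le2^s}\Big(2^{-cs}\|\Ca_\RR f_\gamma\|_u^u+\Big\|\sum_{l>s/2}\mathcal A_lf_\gamma\Big\|_u^u\Big)\lesssim2^{-cs}|F|.\qedhere
\]
\end{proof}

\section{Large Scales are Safe: A Moment Argument}\label{s:large}

From now on $L$ is a sufficiently large even integer and $(\gamma^x)$ is $L$-admissible. For a finite set $F$ put
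\[
\mathcal T_{a,b}(x):=\sup_{\kappa\in\K_L(a,b)}\big|\kappa*\big(\one_Fe(\gamma^x)\big)(x)\big|,\qquad a_1:=L\lceil\log L\rceil^4 .
\]

\begin{proposition}\label{p:large}
If $|G|\le2^L|F|$, then $\sum_G\mathcal T_{a_1,\infty}\lesssim L|F|$.
\end{proposition}

\subsection{Anti-Concentration}
The proof of the next lemma uses the isolation trick of Valiant and Vazirani \cite{VV}.

\begin{lemma}\label{l:anti}
Let $m\ge2$, and let $\gamma_0,\dots,\gamma_{m-1}$ be independent random elements of $\Gamma$ satisfying \eqref{e:spread}. For every $\zeta\in\Gamma$,
\[
\PP\Big(\sum_i\gamma_i=\zeta\Big)\le C^mq(\zeta)^{-c/\log^2m}.
\]
\end{lemma}
\begin{proof}
Call the event $E$ and its probability $\pi>0$. Put $\Lambda=\log q(\zeta)$ and $r=\lceil\log m\rceil$. We may assume that $\Lambda/m$ is large.

For a set of indices $T$ let $\sigma_T=\sum_{i\in T}\gamma_i$. Call a value of $\sigma_T$ \emph{popular} if it has probability at least $2^{-m-1}\pi$. Conditioning on $\sigma_{T^c}$ shows that $\PP(E,\ \sigma_T\text{ not popular})\le2^{-m-1}\pi$. So with probability at least $\pi/2$, the event $E$ holds and every $\sigma_T$ is popular.

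Fix such an outcome. Each prime power dividing $q(\zeta)$ divides $q(\gamma_i)$ for $k$ indices $i$, where $1\le k\le m$. Choose $b\in\{1,\dots,r+1\}$ uniformly, and put each index in $T$ with probability $2^{-b}$. When $2^{b-1}\le k<2^b$, exactly one of the $k$ indices lies in $T$ with probability at least $1/6$. Hence for some $T$, the prime powers dividing $q(\zeta)$ that are isolated in $(\gamma_i)_{i\in T}$ have weight at least $\Lambda/(12r)$. Suppose $a_p$ of them are powers of $p$, isolated at $i(p)$, and put $n=\prod p^{a_p}$. Then $n\mid q(\zeta)$ and $\log n\ge\Lambda/(12r)$.

Let $T_j$ consist of the $i\in T$ whose $j$th binary digit is $1$. By Lemma \ref{l:iso}, $i(p)\in T_j$ exactly when $q(\sigma_{T_j})$ and $q(\sigma_T)$ contain the same power of $p$. Moreover the subgroup of $\langle\sigma_T\rangle$ of order $p^{a_p}$ lies in $\langle\gamma_{i(p)}\rangle$. So the data $(T,n,\sigma_T,\sigma_{T_1},\dots,\sigma_{T_r})$ determine subgroups $Z_i\subset\langle\gamma_i\rangle$ with $\prod_i|Z_i|=n$. A union bound over the data, together with \eqref{e:spread}, gives
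\[
\frac\pi2\le2^m\Big(\frac{2^{m+1}}\pi\Big)^{r+1}C^m\sum_{\substack{n\mid q(\zeta)\\ \log n\ge\Lambda/(12r)}}n^{-c_0}.
\]
By \eqref{e:rankin} with $\sigma=c_0/2$, the last sum is at most $2^{-c\Lambda/r}$. Solving for $\pi$ finishes the proof.
\end{proof}

\subsection{The Proof of Proposition \ref{p:large}}
We treat $(a,b)=(a_1,L^3)$ and $(a,b)=(L^3,\infty)$ separately. In both cases put $N=2^{a/2}$ and $I=[0,N)^D\cap\Z^D$. For $|g|\le\one_G$ and $\kappa_x\in\K_L(a,b)$ set
\[
B(y,z):=\sum_xg(x)e(\gamma^x(z))\kappa_x(x-y).
\]
By linearization and H\"older's inequality it suffices to show that $\sum_y|B(y,y)|^L\le(CL)^L|G|$. For $h\in I$, \eqref{e:smooth} gives $|B(y+h,y+h)-B(y,y+h)|\lesssim\varrho*\one_G(y)$. So it is enough to prove
\begin{equation}\label{e:mom}
\sum_y\EE_{z\in y+I}|B(y,z)|^L\le(CL)^L|G|.
\end{equation}

Let $\EE_z$ denote the average over a full period. By Corollary \ref{c:euc}(ii), applied for each fixed $z$, the bound \eqref{e:mom} holds with $\EE_z$ in place of $\EE_{z\in y+I}$. To compare the two, expand the $L$th power. This produces phases $\zeta=\sum_{i=1}^L(-1)^i\gamma^{x_i}$ and errors
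\[
\Delta_y(\zeta):=\EE_{y+I}e(\zeta)-\EE_ze(\zeta(z)),\qquad|\Delta_y(\zeta)|\lesssim q(\zeta)/N .
\]

Suppose first that $a=L^3$. Write $B(y,z)=\sum_\gamma B_\gamma(y)e(\gamma(z))$. There are $2^{O(L)}$ terms, each obeying Corollary \ref{c:euc}(ii), and $q(\zeta)\le2^{L^2}$. The total error is at most $2^{CL^2}N^{-1}|G|\le|G|$.

Now let $a=a_1$. Then $|\kappa_x|\lesssim L^3\nu$, where $\nu$ is the average of the uniform probability measures on the cubes $[-2^{k+1},2^{k+1}]^D$, $a_1\le k\le L^3$. The total error is at most
\[
(CL^3)^L\sum_y\sum_{x_1\in G}\nu(x_1-y)\,\EE|\Delta_y(\zeta)|,
\]
where $x_2-y,\dots,x_L-y$ are independent with law $\nu$. It remains to show that $\EE|\Delta_y(\zeta)|\lesssim\delta:=L^{-3L}$.

Since $N^{-c}\le\delta$, we have $|\Delta_y(\zeta)|\lesssim\delta$ unless
\begin{equation}\label{e:bad}
q(\zeta)>\sqrt N\qquad\text{and}\qquad|\EE_{y+I}e(\zeta)|\ge\delta .
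\end{equation}
If \eqref{e:bad} holds, some partial sum $\sigma_t=\sum_{i=2}^t(-1)^i\gamma^{x_i}$ has $2^{-L}\sqrt N<q(\sigma_t)\le\sqrt N$. Fix $t$ and $x_{t+1},\dots,x_L$. Lemma \ref{l:LV}, applied to $f=e(\zeta-\sigma_t)$, leaves $O(\delta^{-u})$ possible values of $\sigma_t$. By Corollary \ref{c:spread} and Lemma \ref{l:anti} (with $m=L$, padding with zeros), each has probability at most $2^{-cL\log^2L}$. So \eqref{e:bad} has probability $O(L\delta^{-u}2^{-cL\log^2L})$, which is at most $\delta$. \qed

\section{Compression}\label{s:comp}

In this section we fix
\[
\epsilon:=\log^{-5}L,\quad\theta:=\frac{c_0}4,\quad\tau:=\frac\theta{100},\quad\eta:=\frac{\tau^2}{13u},\quad A:=\Big\lceil\frac{16}\eta\Big\rceil,\quad N:=2^{AL}.
\]

\subsection{A Sparse Random Family of Phases}
The subsampling below is suggested by the argument of Katz and Trevisan \cite{KT} for locally decodable codes.

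A \emph{token} of $\gamma\in\Gamma$ is a triple $(p^v,j,Z)$, where $p^v$ exactly divides $q(\gamma)$, the integer $j\ge1$ satisfies $L^{j/2}\le p^v$, and $Z$ is the smallest $p$-subgroup of $\langle\gamma\rangle$ with $|Z|\ge L^{j/2}$. Let $\omega$ contain each token of a phase of order at most $2^L$ independently with probability $L^{-\theta}$. Put
\[
\Gamma_\omega:=\{\gamma:\ q(\gamma)\le2^L\text{ and every token of $\gamma$ lies in }\omega\}.
\]

\begin{lemma}\label{l:sparse}
Let $J$ be a cube of side $N$, let $X\subset J$, and let $\Phi:\Gamma\to[0,\infty)$ be bounded. Then
\[
\sum_{x\in X}\Phi(\gamma^x)\le2|X|\,\EE_\omega\max_{\Gamma_\omega}\Phi+\epsilon|J|\sup\Phi .
\]
\end{lemma}
\begin{proof}
Let $X_t=\{x\in X:\Phi(\gamma^x)>t\}$, and suppose $|X_t|>\epsilon|J|$. The groups appearing in $k\ge1$ distinct tokens of $\gamma^x$ generate a subgroup of $\langle\gamma^x\rangle$ of order at least $L^{k/2}$. By Corollary \ref{c:spread}, for uniformly random $x\in X_t$ the phase $\gamma^x$ has $k$ given tokens with probability at most $C\epsilon^{-1}L^{-c_0k/2}\le L^{-c_0k/3}$. It has at most $L$ tokens in all. Theorem \ref{t:spread} gives $\PP(\max_{\Gamma_\omega}\Phi>t)\ge1/2$. So in every case $|X_t|\le2|X|\,\PP(\max_{\Gamma_\omega}\Phi>t)+\epsilon|J|$. Integrate over $0<t<\sup\Phi$.
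\end{proof}

The main result of this section is the following.

\begin{proposition}\label{p:comp}
There is a family $\mathcal F$ of $2^{O(L)}$ functions $\Gamma\to\{|z|\le1\}$ with the following property. Let $I$ be any cube of side $N$ and let $F\subset I$ have $|F|\ge2^{-2L}|I|$. Then one can choose $\varphi_y\in\mathcal F$ for $y\in F$, depending on $\omega$, so that
\[
\EE_\omega\max_{\gamma\in\Gamma_\omega}\Big|\sum_{y\in F}\big(e(\gamma(y))-\varphi_y(\gamma)\big)\Big|\lesssim\frac{|F|}{\log^4L}.
\]
\end{proposition}

Fix $I$. For non-empty $F\subset I$, an integer $Q\ge1$, and $w_0\le w\le L$, where $w_0:=L\log^{-30}L$, define
\[
\widehat F(\gamma):=\EE_{y\in F}\,e(\gamma(y)),\qquad\Sigma(F,Q,w):=\{Q\gamma:\ |\widehat F(\gamma)|\ge2^{-\eta w},\ q(Q\gamma)\le2^w\}.
\]

We use the additive structure of large spectra in the manner of Shkredov \cite{Sh} and Bateman--Katz \cite{BK}. Suppose that $|\widehat F(\gamma_i)|\ge\lambda$ for $1\le i\le n$. Let $i_1,\dots,i_{2t}$ be independent and uniform in $\{1,\dots,n\}$, and put $\zeta=\sum_{a}(-1)^a\gamma_{i_a}$. For suitable unimodular $c_i$, H\"older's inequality gives
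\[
\lambda^{2t}\le\EE_{y\in F}\big|\EE_ic_ie(\gamma_i(y))\big|^{2t}\le\EE|\widehat F(\zeta)|.
\]
Hence
\begin{equation}\label{e:sums}
\PP\big(|\widehat F(\zeta)|\ge\lambda^{2t}/2\big)\ge\lambda^{2t}/2 .
\end{equation}

\subsection{The Spectrum has Few Denominators}

\begin{lemma}\label{l:few}
If $|F|\ge2^{-4L}|I|$ and $Q\le N^{1/4}$, then the elements of $\Sigma(F,Q,w)$ have at most $2^{5\tau w}$ different orders.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_n$ be these orders, say $q_i=q(Q\gamma_i)$ with $|\widehat F(\gamma_i)|\ge2^{-\eta w}$. Take $t=\lceil L/(\eta w)\rceil$, so that $L\le\eta tw\le2L$. The sums $\zeta$ in \eqref{e:sums} have order at most $2^{2tw}Q\le\sqrt N$. With probability at least $2^{-4L-1}$ they satisfy $|\EE_I\one_Fe(\zeta)|\ge2^{-8L-1}$. By Lemma \ref{l:LV}, some fixed $\zeta$ therefore arises from at least $2^{-13uL}n^{2t}$ tuples. We now bound the number of these tuples from above.

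Fix such a tuple. For $T\subset\{1,\dots,2t\}$ put
\[
\Lambda_T:=\lcm\big(q(Q\zeta),\ q_{i_a}:a\notin T\big).
\]
By Lemma \ref{l:iso}, a prime power dividing $\Lambda_\emptyset$ but not $q(Q\zeta)$ divides $q_{i_a}$ for at least two positions $a$. These prime powers thus have total weight at most $tw$. A random $T$ of size $k:=\lceil\tau t\rceil\le2\tau t$ contains two given positions with probability at most $\tau^2$. So for some such $T$,
\[
\Lambda_\emptyset/\Lambda_T\le2^{\tau^2tw}\le2^{\tau kw}.
\]
The tuple is determined by $T$, the indices $(i_a)_{a\notin T}$, this ratio, and $k$ divisors of $\Lambda_\emptyset$ of size at most $2^w$. Since $\log\Lambda_\emptyset\le2tw\lesssim L$, \eqref{e:rankin} bounds the number of such divisors by $2^{\tau w}\exp(CL^{1-\tau})\le2^{2\tau w}$. Therefore
\[
2^{-13uL}n^{2t}\le4^tn^{2t-k}2^{3\tau kw},
\]
and so $\log n\le3\tau w+2/\tau+13u\eta w/\tau\le5\tau w$.
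\end{proof}

\subsection{Regular Cells}

\begin{definition}\label{d:cell}
A \emph{cell} is a triple $(F,Q,W)$, with $F\subset I$, $Q\ge1$ an integer and $0\le W\le5uL/\tau$, such that:
\begin{enumerate}
\item[(a)] $2^{2\eta W}|F|\ge2^{-3L}|I|$ and $2^{-W}Q\le2^L$;
\item[(b)] there are a set $Y$ of at least $2^{\tau W}$ phases of order dividing $Q$, and unimodular $c_\zeta$, with $|\EE_{\zeta\in Y}c_\zeta e(\zeta(y))|\ge2^{-2\eta W}$ for all $y\in F$.
\end{enumerate}
It is \emph{$w$-regular} if $|\Sigma(F,Q,w)|\le2^{6\tau w}$.
\end{definition}

By our choice of constants, every cell satisfies the hypotheses of Lemma \ref{l:few}. Condition (b) persists if $F$ is replaced by a subset or $Q$ by a multiple.

\begin{lemma}\label{l:reg}
If a cell $(F,Q,W)$ is not $w$-regular, there is a cell $(F',Qq,W+w)$ with $F'\subset F$, $|F'|\ge2^{-2\eta w}|F|$ and $q\le2^w$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:few} there are more than $2^{\tau w}$ phases $\gamma_i$ with $|\widehat F(\gamma_i)|\ge2^{-\eta w}$ for which the $Q\gamma_i$ are distinct and have a common order $q\le2^w$. For suitable unimodular $c_i$, the function $b=\EE_ic_ie(\gamma_i)$ has mean at least $2^{-\eta w}$ on $F$. As $|b|\le1$, the set $F'=\{y\in F:|b(y)|\ge2^{-2\eta w}\}$ has the required size. The phases $\zeta+\gamma_i$, $\zeta\in Y$, are all distinct. Multiplying the function in (b) by $b$ shows that (b) holds for the new triple, and (a) is clear.

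It remains to bound $W'=W+w$. Let $Y'$ be the new set of phases. By (a) and (b) there is $|f|\le\one_{F'}$ with $\EE_{\zeta\in Y'}|\EE_Ife(\zeta)|\ge2^{-3L-4\eta W'}$. Since $Qq\le\sqrt N$, Lemma \ref{l:LV} gives $2^{\tau W'}2^{-u(3L+4\eta W')}\lesssim1$. Hence $W'\le5uL/\tau$.
\end{proof}

Iterating the lemma, every cell can be refined to a $w$-regular one without decreasing $2^{2\eta W}|F|$ or increasing $2^{-W}Q$.

\subsection{The Greedy Step}
Let $\log L<s\le L$. We attach parameters $w,n$ to $s$ as follows:
\[
\begin{cases}
w=s,\quad n=1&\text{if }s\ge w_0,\\
w=2ts,\quad n=\lceil t\epsilon^{-5}\rceil,\quad\text{where }t=\lceil w_0/s\rceil,&\text{if }s<w_0.
\end{cases}
\]
In both cases $w_0\le w\le L$ and $(n-1)s\le L/\log L$.

Fix an ordering of the phases of order at most $2^L$, and let $(F,Q,W)$ be a $w$-regular cell. Start with $Q^+=Q$. As long as some $\gamma\in\Gamma_\omega$ satisfies
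\begin{equation}\label{e:greedy}
|\widehat F(\gamma)|\ge\epsilon,\qquad q(Q\gamma)\le2^s,\qquad q(Q^+\gamma)>2^{s/2},
\end{equation}
select the first one and replace $Q^+$ by $\lcm(Q^+,q(\gamma))$. We say that the step \emph{fails} if $n$ phases are selected. Otherwise it ends with $Q^+\le2^{L/\log L}Q$.

\begin{lemma}\label{l:gap}
Failure implies an increasing event $\mathcal B$ with $\PP(\mathcal B)\le\epsilon$. This event is determined by the cell and $s$, and involves only tokens $(p^v,j,Z)$ with $p^v\nmid Q$.
\end{lemma}
\begin{proof}
For $\xi=Q\zeta\in\Sigma(F,Q,w)$, call a token $(p^v,j,Z)$ of $\zeta$ an \emph{upper token} of $\xi$ if $Z\subset\langle\xi\rangle$. Then $p\mid q(\xi)$ and $p^v$ is the power of $p$ in $Qq(\xi)$. So the upper tokens depend only on $\xi$ and $Q$, they have $p^v\nmid Q$, and there are at most $2w/\log L$ of them. Let $\mathcal B$ be the event that some $\xi\in\Sigma(F,Q,w)$ has at least $w/(10\log L)$ upper tokens in $\omega$. By regularity,
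\[
\PP(\mathcal B)\le2^{6\tau w}\,2^{2w/\log L}\,2^{-\theta w/10}\le\epsilon .
\]

Suppose that $\gamma_1,\dots,\gamma_n$ are selected. We claim that there is a signed sum $\zeta=\sum_a\pm\gamma_{i_a}$ with $Q\zeta\in\Sigma(F,Q,w)$, such that the prime powers isolated in $(Q\gamma_{i_a})_a$ have weight at least $w/8$. If $s\ge w_0$, take $\zeta=\gamma_1$.

Let $s<w_0$. Say that $i$ \emph{owns} the prime powers that divide $q(Q\gamma_i)$ but no earlier $q(Q\gamma_{i'})$. By \eqref{e:greedy} these have weight greater than $s/2$. Choose $i_1,\dots,i_{2t}$ at random as in \eqref{e:sums}. Call the position $a$ \emph{left-bad} if the prime powers owned by $i_a$ that divide $q(Q\gamma_{i_b})$ for some $b<a$ have weight greater than $s/8$. Define \emph{right-bad} in the same way using $b>a$.

The prime powers occurring before position $a$ have weight at most $2ts$, and each has one owner. Given $i_1,\dots,i_{a-1}$, the position $a$ is therefore left-bad with probability at most $16t/n\le16\epsilon^5$. The same holds for right-bad positions, exposing the indices in reverse. So the probability that more than $t$ positions are bad is at most
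\[
2\cdot4^t(16\epsilon^5)^{t/2}<\epsilon^{2t}/2 .
\]
By \eqref{e:sums}, some tuple has at least $t$ positions which are not bad and satisfies $|\widehat F(\zeta)|\ge\epsilon^{2t}/2\ge2^{-\eta w}$. The last inequality uses $s>\log L$. Each of these positions supplies isolated weight at least $s/4$, and $q(Q\zeta)\le2^{2ts}=2^w$. This proves the claim.

Suppose $a_p$ powers of $p$ are isolated. By Lemma \ref{l:iso}, $Q\zeta$ has at least $\lfloor2\log(p^{a_p})/\log L\rfloor$ upper tokens at $p$ which are tokens of a selected phase, and hence lie in $\omega$. This number is at least $\log(p^{a_p})/\log L$ unless $p^{a_p}<\sqrt L$, and those exceptional primes carry weight at most $\sqrt L\log L$. Since $w/8-\sqrt L\log L\ge w/10$, the event $\mathcal B$ occurs.
\end{proof}

\subsection{The Proof of Proposition \ref{p:comp}}
Put $s_i=2^{-i}L$, and let $i_*\le\log L$ be the first index with $s_{i_*}\le\log L$. Starting from the single cell $(F,1,0)$, we perform rounds $i=0,\dots,i_*-1$. At the start of round $i$ we have cells $(F',Q,W)$, with the sets $F'\subset F$ disjoint, satisfying
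\[
2^{2\eta W}|F'|\ge\epsilon^i2^{-2L}|I|,\qquad2^{-W}Q\le2^{iL/\log L}.
\]
These bounds imply condition (a) of Definition \ref{d:cell} for all $i\le i_*$.

In round $i$ let $w,n$ be the parameters attached to $s=s_i$. From each cell, repeatedly extract a $w$-regular cell by Lemma \ref{l:reg}, following a fixed deterministic rule, until less than an $\epsilon$ fraction of $F'$ remains. Discard the remainder. Then run the greedy step on each regular cell. Discard the cell if the step fails, and otherwise replace its modulus by $Q^+$. The displayed bounds now hold with $i+1$ in place of $i$.

\emph{Failure is rare.} Fix $y\in F$. Its \emph{history} before round $i$ is the list of selections made for the cells containing $y$. The history determines the regular cell $(F',Q,W)$ containing $y$ in round $i$, if there is one. A given history occurs exactly when the selected phases lie in $\Gamma_\omega$ and certain other phases, those passed over, do not. The first condition fixes some tokens, all with $p^v\mid Q$, and the second is a decreasing event. Condition on the first, and apply Harris's inequality and Lemma \ref{l:gap}. Given the history, the step fails with probability at most $\epsilon$. So the expected number of points discarded in round $i$ is at most $2\epsilon|F|$.

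\emph{The functions $\varphi_y$.} Let $Q_i(y)$ be the modulus of the cell containing $y$ after $i$ rounds. Put $\iota_i(y,\gamma)=1$ if $y$ survives $i$ rounds and $q(Q_j(y)\gamma)\le2^{s_j}$ for all $j\le i$, and put $\iota_i(y,\gamma)=0$ otherwise. Define
\[
\varphi_y(\gamma):=\iota_{i_*}(y,\gamma)\,e(\gamma(y)).
\]
If $\varphi_y(\gamma)\ne0$, then $q(\gamma)$ divides $Q_{i_*}(y)\lcm(1,\dots,L)$, which is at most $2^{O(L)}$. So $\varphi_y$ is either zero or determined by the residue of $y$ modulo this number together with the chain $Q_1(y)\mid\dots\mid Q_{i_*}(y)\le N$. There are at most $N(1+\log N)^{i_*}=2^{O(L)}$ such chains. Hence $\varphi_y$ belongs to a family $\mathcal F$ of size $2^{O(L)}$ that does not depend on $I$, $F$ or $\omega$.

\emph{The error.} Let $\gamma\in\Gamma_\omega$, so that $\iota_0(y,\gamma)=1$. On a regular cell $(F',Q,W)$ which survives round $i$, both $\iota_i$ and $\iota_{i+1}$ are constant in $y$. If they differ, then $q(Q\gamma)\le2^{s_i}$ and $q(Q^+\gamma)>2^{s_i/2}$. Since the greedy step has stopped, $|\widehat{F'}(\gamma)|<\epsilon$. Thus, uniformly in $\gamma\in\Gamma_\omega$,
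\[
\Big|\sum_{y\in F}(\iota_i-\iota_{i+1})(y,\gamma)\,e(\gamma(y))\Big|\le\epsilon|F|+\#\{\text{points discarded in round }i\}.
\]
Summing over $i$ and taking expectations gives the bound $3\epsilon|F|\log L$. \qed

\section{Completing the Proof}\label{s:end}

\subsection{The Critical Scales}
We keep the notation of \S\ref{s:large} and \S\ref{s:comp}, and put $a_0:=(A+1)L$.

\begin{proposition}\label{p:crit}
If $|G|\le2^L|F|$, then $\sum_G\mathcal T_{a_0,a_1}\lesssim L|F|$.
\end{proposition}
\begin{proof}
Kernels in $\K_L(a_0,a_1)$ satisfy \eqref{e:smooth} with $N=2^{AL}$, and
\[
|\kappa(t)|\lesssim\bar\kappa(t):=\sum_{k=a_0}^{a_1}2^{-kD}\one_{|t|\le2^{k+1}},\qquad\|\bar\kappa\|_{\ell^1}\lesssim L\log^4L .
\]
The cubes $I$ of the $N$-grid with $|F\cap I|<2^{-2L}|I|$ contribute $O(a_12^{-2L}|G|)=O(|F|)$. Let $F'$ be the part of $F$ in the other cubes, and put
\[
\Phi_x(\gamma):=\sup_{\kappa\in\K_L(a_0,a_1)}\big|\kappa*\big(\one_{F'}e(\gamma)\big)(x)\big|\lesssim\bar\kappa*\one_F(x).
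\]
On a grid cube $J$, the function $\Phi_x$ differs from $\Phi:=\min_{x'\in J}\Phi_{x'}$ by $O(\varrho*\one_F(x))$. Apply Lemma \ref{l:sparse} to $\Phi$ and $X=G\cap J$, and sum over $J$. This gives
\[
\sum_{x\in G}\Phi_x(\gamma^x)\le2\,\EE_\omega\sum_{x\in G}\max_{\Gamma_\omega}\Phi_x+O(L|F|).
\]

Now apply Proposition \ref{p:comp} to each non-empty $F'\cap I$. Let $\mathcal E_I$ be the maximum appearing there, and let $F_\varphi=\{y\in F':\varphi_y=\varphi\}$. Write $e(\gamma(y))$ as $\varphi_y(\gamma)$ plus an error, and in the error term freeze the kernel at a point $y_I\in I$. We obtain
\[
\max_{\Gamma_\omega}\Phi_x\lesssim\sum_{\varphi\in\mathcal F}\mathcal D_L\one_{F_\varphi}(x)+\sum_I\bar\kappa(x-y_I)\,\mathcal E_I+\varrho*\one_F(x).
\]
Summed over all $x$, the last two terms have expectation $O(L|F|)$. By Corollary \ref{c:euc}(i) and Jensen's inequality, the sum of the first term over $G$ is at most a constant times
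\[
\sum_{\varphi}|F_\varphi|\log\Big(2+\frac{|G|}{|F_\varphi|}\Big)\le|F|\log\Big(2+\frac{|\mathcal F||G|}{|F|}\Big)\lesssim L|F|.\qedhere
\]
\end{proof}

\subsection{The Proof of \eqref{e:rest}}
Let $L$ be the least even integer exceeding $C_0(1+|\log(|F|/|G|)|)$, where $C_0$ is a large constant. Up to $O(M_{HL}\one_F)$, which satisfies \eqref{e:rest}, we may replace $\Ca\one_F(x)$ by $|\sum_{0\le k\le k(x)}\psi_k^{P_x}*\one_F(x)|$ for some choice of $P_x\in\mathcal P$ and $k(x)$.

The height is non-decreasing in the scale. By Proposition \ref{p:height} and H\"older's inequality, the scales with $h_{2^k}(P_x)>2^L$ contribute at most
\[
\sum_{s>L}\sum_G\mathcal H_s\one_F\lesssim2^{-cL}\max\{|F|,|G|\}\le\min\{|F|,|G|\}.
\]
By \eqref{e:split}, what remains is
\begin{equation}\label{e:low}
\Big|\sum_{0\le k\le k_2(x)}\psi_k^{S_x}*\big(\one_Fe(\gamma^x)\big)(x)\Big|,
\end{equation}
where $\|S_x\|_{k_2(x)}\le2^L$ and $(\gamma^x)$ is $L$-admissible.

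Suppose that $|F|\le|G|$. The scales $k<a_0$ contribute $O(L|F|)$ in $\ell^1$, and the other scales are covered by Propositions \ref{p:large} and \ref{p:crit}.

Suppose that $|G|<|F|$. Only $O(L)$ scales in \eqref{e:low} have $\|S_x\|_k>1$, and each contributes $O(1)$. On the other scales we may replace $e(S_x)$ by $1$ at a total cost of $O(1)$. Hence \eqref{e:low} is at most $CL+\max_{q(\gamma)\le2^L}H_*(\one_Fe(\gamma))(x)$. The maximum is over $2^{O(L)}$ functions, so its $\ell^L$ norm is $O(L|F|^{1/L})$. By H\"older's inequality its sum over $G$ is $O(L|G|)$. This proves \eqref{e:rest}. \qed

\subsection{The Proofs of Theorems \ref{MAIN} and \ref{GEN}}\label{ss:cons}
We may assume that $f\ge0$. Put $F_t=\{f>t\}$, so that $\Ca f\le\int_0^\infty\Ca\one_{F_t}\,dt$. Let $f^*$ be the decreasing rearrangement of $f$. Calder\'on's operator
\[
\mathsf S\phi(s):=\frac1s\int_0^s\phi(t)\,dt+\int_s^\infty\phi(t)\frac{dt}t
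\]
satisfies $\int_0^b\mathsf S\one_{(0,a)}=\min\{a,b\}(2+|\ln(a/b)|)$. Therefore \eqref{e:rest} gives
\[
\int_0^b(\Ca f)^*\lesssim\int_0^b\mathsf Sf^*
\]
for all integers $b\ge0$. The same then holds for all $b>0$, because the left side is linear between integers and the right side is concave. By the Hardy--Littlewood--P\'olya principle and Hardy's inequalities \cite{BS},
\[
\|\Ca f\|_{\ell^p}\lesssim\|\mathsf Sf^*\|_p\le\Big(\frac p{p-1}+p\Big)\|f\|_{\ell^p}=\frac{p^2}{p-1}\|f\|_{\ell^p}.
\]

Next, \eqref{e:rest} implies
\[
\sum_G\Ca\one_{F_t}\lesssim|F_t|\log\Big(2+\frac{|G|}{|F_t|}\Big)\lesssim|F_t|\log(2+t)+\frac{|G|}{(1+t)^2}.
\]
Integrating in $t$ proves \eqref{e:llogl} for $\Ca$, with a constant $C$, say. Taking $G$ to be a finite subset of $\{\Ca f>2C\}$ and rescaling $f$ gives \eqref{e:weak}. This completes the proof of Theorem \ref{GEN}. The case $D=1$, $K(t)=1/t$ gives the upper bounds in Theorem \ref{MAIN}.

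For the lower bounds, the choice $\lambda=0$ shows that $\Ca_d$ dominates the discrete Hilbert transform, which maps $\one_{\{0\}}$ to $1/x$. Its norm is therefore $\gtrsim1/(p-1)$ for $p\le2$, and $\gtrsim p$ for $p\ge2$ by duality. Finally, for $f=t\one_{\{0\}}$ and $G=[1,t]\cap\Z$ the left side of \eqref{e:llogl} is comparable to $t\log t$, while $|G|\le t$. \qed

\end{document}
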